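\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\setcitestyle{aysep={}}
\usepackage{booktabs,tabularx}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\aff}{aff}

\title{Why Do Decisions Reveal Stakes Block by Block?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent \citet{gh} show that a principal's decisions on a convex set of beliefs identify its payoff differences up to one positive scale for each block of actions, and that the value of evidence is a sum over the blocks. Their proof passes through the nerve theorem, homology and a tree of blocks. We give a short, self-contained proof of the whole theorem that needs no topology beyond connectedness. A radial projection shows that a block has one scale. Writing each action as a list of actions, one from each block, shows that the scales are free and gives the value of evidence. The proof also dispenses with their condition on three-way ties.

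\bigskip
\noindent\textit{Keywords:} revealed preference, alignment, best-response equivalence, value of information, blocks of a graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

An AI agent can make every decision as its principal would and still be wrong about what is at stake. The error matters once the agent chooses which evidence to gather. \citet[Theorem~1]{gh} determine exactly what form it can take. Some actions, such as declining to answer, stand between others: no gradual change of belief moves the principal from one side to the other without making that action optimal at some point. Such actions cut the principal's options into \emph{blocks}. An objective reproduces the principal's decisions precisely when it avoids the actions that the principal never takes and multiplies the payoff differences in each block by a positive number. It then values an experiment at the sum of the experiment's values in the blocks, weighted by the same numbers. Their results on choosing evidence, eliciting stakes and increasing capability all rest on this theorem.

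The theorem concerns finitely many linear functions on a convex set, yet its proof, the only one we know of, is long. That proof defines blocks a second time, through chains of three-way ties. It uses the nerve theorem \citep{borsuk} to write every cycle of switches as a sum of triangles modulo two, and deduces that the blocks form a tree. It then tracks the principal's choice along a segment in general position, and finally reconciles the two definitions of a block. How much of this is needed?

One elementary observation can take its place. On a connected set of beliefs, any two actions that are optimal somewhere are linked by a chain of ties. Our proof has three short lemmas, and each applies this observation to a suitable set of beliefs.

\subsection{An example}\label{sec:example}

Take the firm of \citet{gh}, which can leave, quarantine or delete a file that is malicious with probability $p$, at expected costs of $10p$, $1$ and $10(1-p)$. Its blocks are \{leave, quarantine\} and \{quarantine, delete\}. Record each action as a pair, with one entry from each block:
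\[
\begin{aligned}
\text{leave}&\ \longmapsto\ (\text{leave},\ \text{quarantine}),\\
\text{quarantine}&\ \longmapsto\ (\text{quarantine},\ \text{quarantine}),\\
\text{delete}&\ \longmapsto\ (\text{quarantine},\ \text{delete}).
\end{aligned}
\]
The entries are the action's \emph{gates}. Up to a constant, the payoff of an action is the sum of the payoffs of its gates. The one pair that is missing, (leave, delete), would be best only if $p\leq1/10$ and $p\geq9/10$ at once. So at every belief some action maximizes both terms of the sum. Positive weights on the terms therefore change no decision, and the maximum of the weighted sum is the weighted sum of the maxima. This is why different blocks can have different scales.

To see why one block cannot have two scales, consider a question with three possible answers. An answer pays $1$ if it is right and $0$ if it is wrong, and declining pays $2/5$. As the belief moves straight from $(0.7,0.2,0.1)$ to $(0.2,0.7,0.1)$, the principal goes from the first answer to the second without declining. Pull every belief on this route toward the uniform belief until declining first becomes optimal (Figure~\ref{fig:pull}). The new route runs along the boundary of the region in which the principal declines. Declining ties with the first answer at its start and with the second at its end, and the change occurs where all three tie. The principal thus switches between each pair of these three actions. An objective that scaled the two answers' gains over declining differently would misplace the switch between the answers.

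\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=8, every node/.style={font=\footnotesize}]
\fill[black!15] (0.5,0.1732) -- (0.4,0.3464) -- (0.6,0.3464) -- cycle;
\draw (0,0) -- (1,0) -- (0.5,0.866) -- cycle;
\draw (0.5,0.1732) -- (0.4,0.3464) -- (0.6,0.3464) -- cycle;
\draw (0.5,0.1732) -- (0.5,0);
\draw (0.4,0.3464) -- (0.25,0.433);
\draw (0.6,0.3464) -- (0.75,0.433);
\draw[thick, dashed] (0.25,0.0866) -- (0.75,0.0866);
\draw[densely dotted] (0.25,0.0866) -- (0.5,0.2887) -- (0.75,0.0866);
\draw[line width=2pt] (0.4545,0.2519) -- (0.5,0.1732) -- (0.5455,0.2519);
\fill (0.5,0.2887) circle[radius=0.006];
\node at (0.27,0.24) {answer 1};
\node at (0.73,0.24) {answer 2};
\node at (0.5,0.55) {answer 3};
\end{tikzpicture}
\caption{Finding a three-way tie. The principal declines in the shaded region. The dashed route avoids that region, and projecting it toward the dot gives the thick route, which turns at a belief where two answers tie with declining.}
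\label{fig:pull}
\end{figure}

\subsection{Results}\label{sec:results}

Both arguments are general, and together they prove all three parts of the theorem of Gans and Holden, restated below as Theorem~\ref{thm:main}. Lemma~\ref{lem:graph} translates separation into a statement about a graph. Lemma~\ref{lem:gates} constructs the gates and shows that each gate of an optimal action is best in its block. Lemma~\ref{lem:around} is the projection. Table~\ref{tab:compare} shows what each step replaces. Our hypothesis is also strictly weaker than theirs (Section~\ref{sec:ties}). Appendix~\ref{app:proofs} contains the entire proof and invokes no result from their paper or any other.

\begin{table}[t]
\centering
\footnotesize
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.24\textwidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.26\textwidth}@{}}
\toprule
Claim & \citet{gh} & This paper\\
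\midrule
Three actions that tie share a scale & Linear independence of payoff differences, by cases, and perturbation of the tie (Lemmas 2 and 3) & Evaluation at one belief (Step 2)\\\addlinespace
A block is held together by such ties & A second definition of blocks, the nerve theorem, homology, the tree of blocks, and agreement of the definitions (Lemmas 4(b), 4(c) and 7) & Radial projection (Lemma~\ref{lem:around})\\\addlinespace
An optimal action determines a best action in each block & A limit argument, a segment that avoids three-way ties, and a walk in the tree (Lemmas 2(c) and 4(d)) & Connectedness of one convex set (Lemma~\ref{lem:gates}(c))\\\addlinespace
Scales are free, and values add up & Sums along the paths of a rooted tree (Lemma 5) & Maximizing a sum term by term (Step 3)\\
\bottomrule
\end{tabularx}
\caption{The two proofs. Numbers in the middle column refer to Gans and Holden's appendix.}
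\label{tab:compare}
\end{table}

\subsection{Related literature}\label{sec:lit}

The model, the terminology and the theorem are due to \citet{gh}, and we keep the elementary parts of their argument. Our Fact~2 is the reasoning of their Lemma~4(a), stated for any connected set and any payoffs. Our Step~1 is their Lemma~1. Our Lemma~\ref{lem:graph} is contained in their Lemmas~4(a) and~7(b), and we follow them in passing from a path of actions to a connected set of beliefs, but we obtain the converse without the tree. Our Lemma~\ref{lem:gates}(c) corresponds to their Lemma~4(d). The convex set that we use to prove it appears in their Supplemental Appendix~S2, where they describe separation by comparisons of payoffs once the tree is in hand. What we add is the use of the projection and the sum over gates, and an order of argument that lets the rest go.

Positive weights on pairs of actions go back to the work of \citet{morrisui} on best-response equivalence. The graph of switches is the adjacency graph of \citet{peski}, who study belief elicitation that leaves choices undistorted, and \citet{chen} analyze that problem through the cycles and blocks of the graph. \citet{whitmeyer} asks what rankings of experiments identify about a decision problem.

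The tools come from geometry and graph theory. A triangle whose sides keep their directions can change only in scale, and chains of triangles are a classical way to show that a polytope is not a nontrivial Minkowski sum \citep{shephard,kallay}. \citet{py} and \citet{padrol} give more recent criteria. The edge graph of a polytope has no cut vertex, whereas a set of beliefs exposes only part of that graph, which is how several blocks arise. Radial projection onto the boundary of a convex set is standard, and the normalization in Lemma~\ref{lem:around} computes the gauge of that set \citep{rockafellar}. Parts (a) and (b) of Lemma~\ref{lem:gates} are textbook properties of the blocks of a graph \citep[Chapter~3]{harary}, which we prove for completeness. The notion of a gate comes from \citet{gw} and \citet{ds}, and describing a vertex by one coordinate for each part of a graph is familiar from \citet{graham}.

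\section{Model}\label{sec:model}

We use the setting and notation of \citet{gh}. The set $\Omega$ of states and the set $A$ of actions are finite. Given a payoff function $W:A\times\Omega\to\R$ and a belief $q\in\Delta(\Omega)$, put
\[
W(a,q)=\sum_\omega q(\omega)W(a,\omega),\qquad W^*(q)=\max_aW(a,q),
\]
and let $\BR_W(q)$ be the set of actions that attain the maximum. The principal has payoffs $V$, and the AI has an \emph{objective} $S$, which may be any payoff function. When no payoff function is named, \emph{optimal} refers to $V$.

\paragraph{The range of beliefs.} Fix a \emph{range}, that is, a nonempty convex set $Q$ of beliefs that is open in its affine hull $L=\aff Q$. Write $\cl Q$ for its closure and $A_Q=\bigcup_{q\in Q}\BR_V(q)$. The objective is \emph{aligned on the range}, or simply \emph{aligned}, when $\BR_S(q)\subseteq\BR_V(q)$ for all $q\in\cl Q$. It is \emph{exact} when some $\lambda>0$ and $\beta\in\R^\Omega$ give $S(a,q)=\lambda V(a,q)+\beta\cdot q$ for all $a\in A_Q$ and $q\in\cl Q$.

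\paragraph{Evidence.} At a belief $q$, an experiment $E$ produces one of finitely many posteriors $q_s$, with probabilities $P(s)>0$ that satisfy $\sum_sP(s)q_s=q$. Its value under $W$ is
\[
I_W(E,q)=\sum_sP(s)\,W^*(q_s)-W^*(q).
\]

\section{What decisions reveal}\label{sec:reveal}

\subsection{Blocks and gates}\label{sec:blocks}

Distinct actions $a$ and $b$ form a \emph{margin} when $\BR_V(q)=\{a,b\}$ for some $q\in Q$. The margins are the edges of the \emph{margin graph} $\G$, whose vertex set is $A_Q$.

\begin{assumption}\label{ass:main}
(i) Each action of $A_Q$ is optimal throughout a nonempty subset of $Q$ that is open in $L$, and the functions $V(a,\cdot)$, $a\in A_Q$, are distinct on $L$. (ii) Two actions that are optimal together at a belief in $Q$ form a margin. (iii) $\BR_V(q)\subseteq A_Q$ for all $q\in\cl Q$.
\end{assumption}

\noindent This is Assumption~1 of Gans and Holden, less their requirement that three actions that are optimal together in $Q$ be the only optimal actions somewhere in $Q$.

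Let $a$, $b$ and $c$ be distinct actions, with $a,b\in A_Q$. Then $c$ \emph{separates} $a$ and $b$ when every connected subset of $Q$ in which $a$ and $b$ are each optimal somewhere also has $c$ optimal somewhere. An action that separates some pair \emph{separates the range}. Call a subset of $A_Q$ \emph{unseparated} when no action separates two of its members. The \emph{blocks} are the maximal unseparated sets with at least two members, and $K$ is their number. A margin \emph{of} a block is one whose two actions lie in the block. For a block $X$, put
\[
V_X^*(q)=\max_{a\in X}V(a,q),\qquad \phi_X(E,q)=\sum_sP(s)\,V_X^*(q_s)-V_X^*(q).
\]

From any action $a\in A_Q$, exactly one action of $X$ can be reached in $\G$ without using a margin of $X$ (Lemma~\ref{lem:gates}). We call it the \emph{gate} of $a$ in $X$ and denote it by $\pi_X(a)$. An action of $X$ is its own gate.

\subsection{The representation}\label{sec:theorem}

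\begin{theorem}[Gans and Holden]\label{thm:main}
Under Assumption~\ref{ass:main}, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item An objective $S$ is aligned exactly when $\BR_S(q)\subseteq A_Q$ for all $q\in\cl Q$ and each block $X$ has a scale $\lambda_X>0$ with
\begin{equation}\label{eq:rep}
S(a,q)-S(b,q)=\lambda_X\bigl[V(a,q)-V(b,q)\bigr]\qquad\text{for all }a,b\in X,\ q\in\cl Q.
\end{equation}
An aligned objective determines its scales and has $\BR_S=\BR_V$ on $\cl Q$. Any positive numbers $\lambda_X$ are the scales of some aligned objective.
\item Take an aligned objective $S$ with scales $\lambda_X$, a belief $q\in Q$, and an experiment $E$ whose posteriors at $q$ lie in $\cl Q$. Then every $\phi_X(E,q)$ is nonnegative, and
\[
I_S(E,q)=\sum_X\lambda_X\,\phi_X(E,q),\qquad I_V(E,q)=\sum_X\phi_X(E,q).
\]
\item Three conditions are equivalent: no action separates the range, $K\leq1$, and every aligned objective is exact.
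\end{enumerate}
\end{theorem}

\noindent The theorem says that decisions fix everything about the stakes except one number for each block. Our proof makes this explicit. On $A_Q$ and $\cl Q$, every aligned objective, $V$ included, has the form
\begin{equation}\label{eq:sum}
S(a,q)=\beta\cdot q+\sum_X\lambda_X\,V\bigl(\pi_X(a),q\bigr).
\end{equation}
Choosing an action thus amounts to choosing one gate in each block, with payoffs that add up. Not every list of gates is available, but a list that is best in every block always is. Intuitively, suppose that an action of a block beat the gate of the principal's choice. Among the beliefs at which it does so, which form a convex set, the principal's choice could travel into the block without passing through the gate.

\subsection{The condition on ties}\label{sec:ties}

Dropping the requirement on three actions admits more problems. Let there be six states and six actions, where action $i$ pays $1$ in state $i$ and $0$ otherwise. Let $Q$ consist of the beliefs with full support that give the first three states a total probability of $1/2$. At the beliefs
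\[
\tfrac1{30}(9,3,3,5,5,5),\qquad\tfrac1{30}(6,6,3,5,5,5),\qquad\tfrac1{30}(9,3,3,9,3,3),
\]
the sets of optimal actions are $\{1\}$, $\{1,2\}$ and $\{1,4\}$. By symmetry, every action is alone optimal somewhere in $Q$ and every pair is a margin, so Assumption~\ref{ass:main} holds. But actions $1$, $2$ and $3$ are optimal together only at the uniform belief, where all six are, so the assumption of Gans and Holden fails. Some condition on ties is needed, as their example of two decisions with additive payoffs shows (their Supplemental Appendix~S3).

\section{Conclusion}\label{sec:conclusion}

Why do decisions reveal stakes block by block? If the principal's choice can go around an action, it can do so along the boundary of that action's region, and the ties on the boundary carry one scale the whole way. Where it cannot go around, the problem splits into a sum whose terms can all be maximized at once, and the weights on those terms affect no decision. Both statements follow from the convexity of the range and a chain of ties.

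\appendix
\section{Proofs}\label{app:proofs}

Assumption~\ref{ass:main} is in force throughout.

\paragraph{Notation.} We treat expected payoffs as affine functions on $L$, which contains $\cl Q$. For each margin $\{a,b\}$, fix $q_{ab}\in Q$ with $\BR_V(q_{ab})=\{a,b\}$. A \emph{path} is a path in $\G$. It repeats no action and may consist of a single action.

\paragraph{Two facts.} \emph{Fact 1. Each $a\in A_Q$ has $\BR_V(q_a)=\{a\}$ at some $q_a\in Q$.} Take any $q_a$ in the open set of Assumption~\ref{ass:main}(i). If $b\neq a$ were optimal there too, the affine function $V(a,\cdot)-V(b,\cdot)$ would have a local minimum of zero at $q_a$. It would then vanish on $L$, which (i) forbids.

\emph{Fact 2. Let $W$ be a payoff function on any finite set of actions, and let $a$ and $b$ each be optimal for $W$ somewhere in a connected set $C$ of beliefs. Then there are distinct actions $a=x_0,\dots,x_k=b$, with $k\geq0$, such that any two consecutive ones are optimal for $W$ together somewhere in $C$.} Join two actions when they are optimal for $W$ together somewhere in $C$, and let $T$ be the component of $a$ in this graph. The beliefs in $C$ at which $\BR_W$ meets $T$, and those at which it meets the complement of $T$, form two disjoint sets that are closed in $C$ and cover it. The first is nonempty, so the second is empty and $b\in T$.

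When $W=V$ and $C\subseteq Q$, the sequence in Fact~2 is a path, by Assumption~\ref{ass:main}(ii), and each of its actions is optimal somewhere in $C$.

\subsection*{Separation and gates}

\begin{lemma}\label{lem:graph}
The graph $\G$ is connected. An action $c$ separates two other actions $a,b\in A_Q$ if and only if every path from $a$ to $b$ visits $c$.
\end{lemma}

\begin{proof}
Fact~2 with $C=Q$ shows that $\G$ is connected. If $c$ does not separate $a$ and $b$, some connected $C\subseteq Q$ has $a$ and $b$ each optimal somewhere and $c$ nowhere, and Fact~2 gives a path that avoids $c$.

Conversely, let the path $a=x_0,\dots,x_k=b$ avoid $c$. Join the beliefs $q_{x_0x_1},\dots,q_{x_{k-1}x_k}$, at none of which $c$ is optimal, by consecutive segments. At both ends of the $i$th segment, and hence along it, $x_i$ is optimal and strictly better than $c$. The result is a connected subset of $Q$ in which $a$ and $b$ are each optimal somewhere and $c$ is not.
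\end{proof}

\begin{lemma}\label{lem:gates}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Each margin lies in exactly one block, and a path with both ends in a block stays in that block.
\item For each block $X$ and each $a\in A_Q$, exactly one action $\pi_X(a)\in X$ is joined to $a$ by a path that uses no margin of $X$. Every path from $a$ to an action of $X$ visits $\pi_X(a)$.
\item If $a$ is optimal at $q\in Q$, then $V(\pi_X(a),q)=V_X^*(q)$ for every block $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).} By Lemma~\ref{lem:graph}, a set is unseparated exactly when, for every action $c$, its members other than $c$ lie in one component of $\G$ with $c$ deleted. A margin is therefore unseparated and lies in a block. If it lies in blocks $X$ and $Y$, they share an action whichever $c$ is deleted, so $X\cup Y$ is unseparated, and $X=Y$ by maximality. Now let a path $P$ have both ends in $X$. Whichever $c$ is deleted, each remaining action of $P$ is still joined along $P$ to one of the ends. So $X\cup P$ is unseparated, and $P\subseteq X$ by maximality.

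\emph{Part (b).} Paths from $a$ to $X$ exist because $\G$ is connected, and each reaches its first action in $X$ without using a margin of $X$. If two different actions of $X$ could be reached in this way, a path that uses no margin of $X$ would join them. But by part (a) that path lies in $X$, so it uses only margins of $X$, a contradiction.

\emph{Part (c).} Let $c=\pi_X(a)$, and suppose that $V(x,q)>V(c,q)$ for some $x\in X$. The convex set
\[
C=\{p\in Q:V(x,p)>V(c,p)\}
\]
contains $q$ and $q_x$, and $c$ is optimal nowhere in it. Fact~2 gives a path from $a$ to $x$ that avoids $c$, contrary to part (b).
\end{proof}

\noindent Since $\G$ is connected, part (a) shows that any two actions of a block are joined by a path within the block. By summing along such paths, \eqref{eq:rep} holds for a block as soon as it holds for the margins of that block.

\subsection*{Going around an action}

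\begin{lemma}\label{lem:around}
Let $\{a,c\}$ and $\{b,c\}$ be distinct margins, and suppose that $c$ does not separate $a$ and $b$. Then some path from $a$ to $b$ consists of actions that each form a margin with $c$.
\end{lemma}

\begin{proof}
Define a payoff function on the actions $x\neq c$ by
\[
W(x,\omega)=\frac{V(x,\omega)-V(c,\omega)}{V(c,q_c)-V(x,q_c)}.
\]
The denominator is positive by Fact~1, so $W(x,q)$ has the sign of $V(x,q)-V(c,q)$, and $W(x,q_c)=-1$. Given $q\in Q$ with $m=W^*(q)\geq0$, let $\hat q=(q+m\,q_c)/(1+m)$, which lies in $Q$ by convexity. Then $W(x,\hat q)=[W(x,q)-m]/(1+m)$ is at most zero, with equality exactly when $x\in\BR_W(q)$. Hence
\begin{equation}\label{eq:pull}
\BR_V(\hat q)=\{c\}\cup\BR_W(q).
\end{equation}

Because $c$ does not separate $a$ and $b$, some connected subset of $Q$ on which $W^*>0$ contains a belief at which $a$ is optimal for $V$ and one at which $b$ is. Add the segment from the first belief to $q_{ac}$ and the segment from the second to $q_{bc}$, and call the resulting connected set $C$. Along the two segments $a$ and $b$, respectively, remain optimal for $V$, so $W^*\geq0$ on all of $C$. Also $a\in\BR_W(q_{ac})$, because $W(a,q_{ac})=0\geq W(x,q_{ac})$ for all $x$, and likewise $b\in\BR_W(q_{bc})$.

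Apply Fact~2 to $W$ on $C$. By \eqref{eq:pull}, any two consecutive actions of the resulting sequence are optimal for $V$, together with $c$, at a belief in $Q$. By Assumption~\ref{ass:main}(ii), they form margins with each other and with $c$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Part (a).} In Steps 1 and 2, let $S$ be aligned. Then $\BR_S\subseteq A_Q$ on $\cl Q$ by Assumption~\ref{ass:main}(iii), and we derive \eqref{eq:rep}.

\emph{Step 1: a margin has a scale.} For a margin $\{a,b\}$, consider the affine functions $g=V(a,\cdot)-V(b,\cdot)$ and $e=S(a,\cdot)-S(b,\cdot)$ on $L$. The function $g$ vanishes at $q_{ab}$ but, by Assumption~\ref{ass:main}(i), not everywhere, so its zero set $H$ is a hyperplane of $L$. Near $q_{ab}$ only $a$ and $b$ can be optimal, so alignment gives $e>0$ where $g>0$ and $e<0$ where $g<0$. By continuity $e$ vanishes on $H$ near $q_{ab}$, and hence on all of $H$. Thus $e=\lambda_{ab}\,g$ on $L$, and the signs give $\lambda_{ab}=\lambda_{ba}>0$.

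\emph{Step 2: a block has one scale.} Suppose that $\{x,y\}$, $\{x,c\}$ and $\{y,c\}$ are all margins. At $q=q_{xy}$ we have $V(x,q)=V(y,q)>V(c,q)$ and, by Step~1, $S(x,q)=S(y,q)$. Therefore
\[
\lambda_{xc}=\frac{S(x,q)-S(c,q)}{V(x,q)-V(c,q)}=\frac{S(y,q)-S(c,q)}{V(y,q)-V(c,q)}=\lambda_{yc}.
\]
If $\{a,c\}$ and $\{b,c\}$ are distinct margins of a block $X$, then $c$ does not separate $a$ and $b$, and applying this equality along the path of Lemma~\ref{lem:around} gives $\lambda_{ac}=\lambda_{bc}$. So margins of $X$ that share an action share a scale. As $X$ is connected by its own margins, they all have the same scale $\lambda_X$, and \eqref{eq:rep} follows.

\emph{Step 3: the scales change no decision.} For any positive numbers $\lambda_X$, define
\[
V^\lambda(a,\omega)=\sum_X\lambda_X\,V\bigl(\pi_X(a),\omega\bigr),\qquad a\in A_Q.
\]
The two actions of a margin of $X$ are their own gates in $X$. In any other block they have the same gate, because the margin that joins them is not a margin of that block. So $V^\lambda$ satisfies \eqref{eq:rep} on every margin, and hence on every block.

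Now let $S$ be any objective that satisfies \eqref{eq:rep} with these scales and has $\BR_S\subseteq A_Q$ on $\cl Q$. For $q\in\cl Q$, the difference $S(a,q)-V^\lambda(a,q)$ is the same at the two ends of each margin, and so is the same for all $a\in A_Q$. This gives \eqref{eq:sum}, with $\beta=S(r,\cdot)-V^\lambda(r,\cdot)$ for any fixed $r\in A_Q$. The actions that maximize every term of that sum form the set
\[
B(q)=\bigl\{a\in A_Q:\ V(\pi_X(a),q)=V_X^*(q)\text{ for every block }X\bigr\}.
\]
By Lemma~\ref{lem:gates}(c), $B(q)$ is nonempty on $Q$. It is nonempty on $\cl Q$ as well, since the beliefs at which it is nonempty form a finite union of closed sets. The scales being positive, \eqref{eq:sum} yields
\begin{equation}\label{eq:value}
\BR_S(q)=B(q)\qquad\text{and}\qquad S^*(q)=\beta\cdot q+\sum_X\lambda_X\,V_X^*(q)\qquad\text{on }\cl Q.
\end{equation}
By Assumption~\ref{ass:main}(iii), this applies to $V$ itself, with every scale equal to one. Hence $\BR_S=B=\BR_V$ on $\cl Q$, and $S$ is aligned.

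\emph{Step 4: uniqueness and existence.} A block contains two actions whose expected payoffs differ somewhere in $Q$ (Fact~1), so \eqref{eq:rep} determines its scale. Given positive scales, fix $r\in A_Q$, let $S=V^\lambda$ on $A_Q$, and let $S(a,\cdot)=V^\lambda(r,\cdot)-1$ for $a\notin A_Q$. Actions outside $A_Q$ are then never optimal for $S$, and by Step~3 $S$ is aligned with the given scales.

\emph{Part (b).} Substitute \eqref{eq:value}, for $S$ and for $V$, into the definition of the value of $E$. The linear term cancels because the posteriors average to $q$, which leaves the two formulas. Each $V_X^*$ is convex, so $\phi_X(E,q)\geq0$.

\emph{Part (c).} If $A_Q=\{a\}$, all three conditions hold, the last with $\lambda=1$ and $\beta=S(a,\cdot)-V(a,\cdot)$. Otherwise every action of $A_Q$ lies in a margin, and so in a block. Hence $K\leq1$ if and only if $A_Q$ is itself a block, which is to say that no action separates the range. In that case every action is its own gate, and \eqref{eq:sum} says that every aligned objective is exact. If $K\geq2$, part (a) supplies an aligned objective with unequal scales. It is not exact, because an exact objective satisfies \eqref{eq:rep} with equal scales and the scales are unique.
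\end{proof}

\end{document}
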